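\documentclass{elsarticle}
\journal{}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs,geometry}
\def\qed{\strut\hfill $\Box$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sF}{\mathscr{F}}
\begin{document}
\begin{frontmatter}
\title{Sharp rates of stochastic averaging for fully coupled stochastic partial differential equations driven by fractional Brownian motion and Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fast-slow system of stochastic partial differential equations (SPDEs) in which the slow component is driven by a fractional Brownian motion (fBm) with Hurst parameter $H>1/2$ and the fast component by a Brownian motion. Every coefficient, including the one in front of the fBm, may depend on both components. We prove that the slow component converges to the solution of the averaged equation at the rate $\eps^{H-1/2}$, where $\eps$ is the ratio of the time scales. The rate improves to $\eps^{1/2}$ when the coefficient of the fBm does not depend on the fast component. Both exponents are optimal. The rates hold in H\"older norms in probability and, under additional growth conditions, in every $L^p$. We also prove an averaging principle, with the optimal rate $\eps^{\gamma-1/2}$, when the fBm is replaced by an arbitrary deterministic path of H\"older exponent $\gamma>1/2$. The proof conditions on the fBm and decomposes the averaging error into logarithmically many martingales and a small remainder.
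\end{abstract}
\end{frontmatter}

\section{Introduction}\label{se-1}
Fractional Brownian motion (fBm) is the centered Gaussian process $\beta^H$ with $\beta^H(0)=0$ and $\E|\beta^H(t)-\beta^H(s)|^2=|t-s|^{2H}$. For $H>\frac12$ it is the standard model of a noise with long memory. It is neither a Markov process nor a semimartingale, so the usual methods of stochastic averaging do not apply directly to the equations it drives.

We fix $T>0$, $H\in(\frac12,1)$ and a separable Hilbert space $V$. Let $A$ generate an analytic $C_0$-semigroup $S$ on $V$, and assume that $\langle Ay,y\rangle\le-\lambda|y|^2$ on $D(A)$ for some $\lambda>0$. Let $W$ be a cylindrical Brownian motion (Bm) on a separable Hilbert space $U$. Let $B$ be a continuous centered Gaussian process, independent of $W$, with values in a separable Banach space $E$, such that
\begin{equation}\label{B}
B_0=0,\qquad \E|B_t-B_s|^2\le C|t-s|^{2H}.
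\end{equation}
The main example is an fBm with trace-class covariance on a Hilbert space. For $\eps\in(0,1]$ we consider
\begin{equation}\label{fs}
\begin{cases}
\dd X^\eps_t=\big(AX^\eps_t+b(X^\eps_t,Y^\eps_t)\big)\dd t+g(X^\eps_t,Y^\eps_t)\,\dd B_t,& X^\eps_0=X_0,\\
\dd Y^\eps_t=\frac1\eps\big(AY^\eps_t+F(X^\eps_t,Y^\eps_t)\big)\dd t+\frac1{\sqrt\eps}G(X^\eps_t,Y^\eps_t)\,\dd W_t,& Y^\eps_0=Y_0.
\end{cases}
\end{equation}
We speak of \emph{feedback} when $F$ or $G$ depends on the slow variable. The system is \emph{fully coupled} when, in addition, $g$ depends on the fast variable. An averaging principle, in the tradition of Khasminskii \cite{Kh}, states that $X^\eps$ converges to the solution $\bar X$ of an equation with averaged coefficients.

Most results for (\ref{fs}) assume $g=g(x)$. Pei, Inahama and Xu \cite[Theorem 4.4]{PIX} proved mean square convergence in this case, for bounded $b$ and $G$ and without a rate. Their theorem is our starting point. Later work covers rough partial differential equations \cite{LLPX}, rough stochastic differential equations \cite{LLPX2} and time-dependent coefficients \cite{Xu}. Recently, He, Mao, Sun and Xie \cite{HMSX} obtained the optimal $L^p$ rate $\eps^{1/2}$ in finite dimensions, for bounded $g=g(x)$ and a uniformly elliptic fast equation with $C^1$ coefficients. See also \cite{YX} for a central limit theorem.

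When $g$ depends on the fast variable the problem is harder, because the H\"older norm of $Y^\eps$ diverges and pathwise estimates do not even bound $X^\eps$ uniformly in $\eps$. Hairer and Li \cite{HL} overcame this with the stochastic sewing lemma. They proved convergence in probability for finite-dimensional fully coupled systems whose fast variable lives on a compact manifold. Li and Sieber treated fractional fast dynamics in finite dimensions \cite{LS1} and SPDEs without feedback \cite{LS2}, again in probability. Li, Piernot, Sobczak and Ying \cite{LPSY} identified the fluctuations, of order $\eps^{H-1/2}$, for finite-dimensional systems without feedback. An averaging principle for SPDEs with mixed noises was also proved by Li, Gao and Qu \cite{LGQ}. We have not seen the full text of that paper, and we claim no priority for convergence in probability without a rate.

The first main result of this paper, Theorem \ref{main}, gives the sharp rate for the fully coupled SPDE (\ref{fs}):
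\[
\|X^\eps-\bar X\|_{C^\alpha([0,T];V)}=O(\eps^{H-1/2})\qquad\text{for every }\alpha<\tfrac12 .
\]
This holds in probability and, under growth conditions, in every $L^p$. To our knowledge, the sharp rate for fully coupled systems is new even in finite dimensions. When $g=g(x)$, the theorem gives the rate $\eps^{1/2}$ in infinite dimensions, with $b,F,G$ only Lipschitz and with no ellipticity. It contains the averaging theorem of \cite{PIX}, see Remark \ref{compare}.

The second main result, Theorem \ref{quenched}, shows that the randomness of $B$ is not needed. Averaging takes place for \emph{every} deterministic driver of H\"older exponent $\gamma>\frac12$, at the rate $\eps^{\gamma-1/2}$. Hairer and Li \cite[Section 1]{HL} asked whether such a quenched statement is true for their mixing environments. We obtain it for dissipative fast diffusions, with feedback. Our hypotheses do not cover the compact manifolds of \cite{HL}, the non-Markovian environments of \cite{LS1,LS2}, or the merely H\"older continuous $\nabla g$ allowed in \cite{HMSX}.

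The proof combines several known ideas. As in \cite{HL}, we estimate a residual and then apply a deterministic stability bound. As in the theory of Friz, Hocquet and L\^e \cite{FHL}, used for averaging in \cite{LLPX2}, we regard the driver as deterministic and measure H\"older regularity in $L^p(\Omega)$. The main step is Lemma \ref{residual}. There we cut time into blocks of length about $\eps$ and apply the martingale decomposition of Gordin and McLeish \cite{Mc}, using Khasminskii's frozen process separately at each lag. The resulting bound retains the size of the driver on each block, which gives the exact exponent $H-\frac12$. It is also sublinear in the H\"older norm of $X^\eps$, which gives moment bounds uniform in $\eps$.

Section \ref{se-2} collects the analytic tools, and Section \ref{se-3} treats well-posedness. Section \ref{se-4} contains the two averaging theorems, their proofs and the optimality of the rates. The frozen equation is studied in \ref{app-A}, and three technical lemmas are proved in \ref{app-B}.

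\section{Preliminaries}\label{se-2}
We write $|\cdot|$ for the norm of any Banach space and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $L(E,V)$ carries the operator norm and $L_2(U,V)$ the Hilbert--Schmidt norm. For a path $z$ on $[0,T]$ and an interval $I$, put
\[
z_{s,t}=z_t-z_s,\qquad [z]_{a;I}=\sup_{s<t,\ s,t\in I}\frac{|z_{s,t}|}{(t-s)^a},\qquad [z]_a=[z]_{a;[0,T]},\qquad \|z\|_{C^a}=\sup_t|z_t|+[z]_a .
\]
The constants $C,c>0$ change from line to line. They may depend on $T$, $A$, the coefficients, the initial values and the exponents. They never depend on $\eps$ or on the parameter $\rho$ below, and they depend on a deterministic driver only when we say so.

If $f$ takes values in $L(E,\mathcal V)$ for a Banach space $\mathcal V$, $w$ takes values in $E$, and $a+\gamma>1$, then the Young integral \cite{Young} satisfies
\begin{equation}\label{young}
\Big|\int_I f_r\,\dd w_r\Big|\le C|I|^\gamma[w]_{\gamma;I}\Big(\sup_{r\in I}|f_r|+|I|^a[f]_{a;I}\Big).
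\end{equation}
We use this for $\mathcal V=V$ and, when $w$ is deterministic, for $\mathcal V=L^p(\Omega;V)$. The two integrals agree when both exist, since they are limits of the same Riemann sums.

Kolmogorov's criterion states that, for a continuous process $z$ and $0<a<a'-1/p$,
\begin{equation}\label{kolm}
\|z_{s,t}\|_p\le K(t-s)^{a'}\ \text{ on } I\quad\Longrightarrow\quad \big\|[z]_{a;I}\big\|_p\le CK|I|^{a'-a}.
\end{equation}
Together with (\ref{B}), the equivalence of Gaussian moments and Fernique's theorem, it gives, for $\gamma<H$, $p\ge1$, $q<2$ and $K>0$,
\begin{equation}\label{gauss}
\big\|[B]_{\gamma;I}\big\|_p\le C|I|^{H-\gamma},\qquad \E\exp\big(K[B]_\gamma^q\big)<\infty .
\end{equation}

Let $V_\beta=D((-A)^\beta)$. For $\beta\in(0,1]$, $k\in\{0,1\}$ and $t,h>0$, analyticity gives \cite{Lu}
\begin{equation}\label{semi}
\begin{gathered}
|(S_h-\mathrm{id})x|\le Ch^\beta|(-A)^\beta x|,\qquad |AS_t|\le Ct^{-1},\\
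|(S_h-\mathrm{id})A^kS_t|\le C(1\wedge h/t)\,t^{-k}e^{-\lambda t/2}.
\end{gathered}
\end{equation}
For a H\"older continuous path $Z$ in $V$ with $Z_0=0$, define
\begin{equation}\label{conv}
(\cS Z)_t=S_tZ_t+\int_0^tAS_{t-r}(Z_r-Z_t)\,\dd r .
\end{equation}
Integration by parts on $[0,t-\delta]$, followed by $\delta\downarrow0$, shows that $(\cS Z)_t=\int_0^tS_{t-r}\,\dd Z_r$. Thus, when $Z$ is a Bochner, It\^o or Young integral, $\cS Z$ is the corresponding convolution. The next lemma is a form of the classical maximal H\"older regularity of analytic semigroups \cite[Chapter 4]{Lu}.

\begin{lem}\label{maxreg}
Let $m(h)=K_1h^{a_1}+K_2h^{a_2}$ with $K_i\ge0$ and $a_i\in(0,1)$, and let $T'\le T$. If $Z_0=0$ and $|Z_{s,t}|\le m(t-s)$ on $[0,T']$, then $|(\cS Z)_{s,t}|\le Cm(t-s)$ on $[0,T']$. The constant depends only on $A,a_1,a_2$.
\end{lem}

We use exponentially weighted norms, as in \cite{NR,PIX}. For $\rho\ge1$ let
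\[
|z|_\rho=\sup_te^{-\rho t}|z_t|,\qquad N_{a,\rho}(z)=|z|_\rho+\sup_{s<t}\frac{e^{-\rho t}|z_{s,t}|}{(\rho(t-s))^a},\qquad
O_{a,\rho}(z)=\sup_{0<t-s\le1/\rho}\frac{|z_{s,t}|}{(\rho(t-s))^a}.
\]
Then $N_{a,\rho}(z)\le\|z\|_{C^a}\le\rho^ae^{\rho T}N_{a,\rho}(z)$ and $O_{a,\rho}(z)\le[z]_a$.

\begin{lem}\label{weighted}
Let $a\in(0,1)$, $\rho\ge1$ and $N=N_{a,\rho}$.
\begin{enumerate}
\item[(a)] $N(\cS Z)\le CN(Z)$ if $Z_0=0$.
\item[(b)] $N(\int_0^\cdot f\,\dd r)\le C\rho^{-1}|f|_\rho$.
\item[(c)] $N(\int_0^\cdot f\,\dd w)\le C\rho^{-\gamma}[w]_\gamma N(f)$ if $1-\gamma<a\le\gamma$.
\item[(d)] $\|N(\int_0^\cdot\sigma\,\dd W)\|_p\le C\rho^{1/p-1/2}\big\||\sigma|_\rho\big\|_p$ if $\sigma$ is progressively measurable and $a<\frac12-\frac1p$.
\end{enumerate}
Parts (a)--(c) also hold with $V$ replaced by $L^p(\Omega;V)$ and $w$ deterministic.
\end{lem}

Both lemmas are proved in \ref{app-B}.

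\begin{defn}{\rm
A map $\varphi$ between Banach spaces is \emph{of class $C^{1,1}$} if it is Lipschitz, with constant $L$, and there is $M\ge0$ such that
\[
|\varphi(z+v+v')-\varphi(z+v)-\varphi(z+v')+\varphi(z)|\le M|v||v'|\qquad\text{for all }z,v,v'.
\]}
\end{defn}

A map with a bounded and Lipschitz Fr\'echet derivative is of this class. Taking $z=z_1'$, $v=z_1-z_1'$ and $v'=z_2'-z_1'$ gives
\begin{equation}\label{four}
|\varphi(z_2)-\varphi(z_2')-\varphi(z_1)+\varphi(z_1')|\le L|z_2-z_2'-z_1+z_1'|+\big(M|z_1-z_1'|\wedge2L\big)|z_2'-z_1'| .
\end{equation}
In particular the class is closed under composition. For two paths $z,z'$ we obtain
\begin{equation}\label{comp}
N_{a,\rho}\big(\varphi(z)-\varphi(z')\big)\le\big(3L+M\,O_{a,\rho}(z')\big)N_{a,\rho}(z-z'),
\end{equation}
by using (\ref{four}) for increments with $t-s\le1/\rho$ and the Lipschitz bound for the others. Note that the factor in (\ref{comp}) involves only one of the two paths.

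\section{Mixed SPDEs driven by a H\"older path and Bm}\label{se-3}
Let $(\sF_t)$ be a filtration satisfying the usual conditions, for which $W$ is a cylindrical Bm. Let $\gamma\in(\frac12,1)$, and let $w$ be an $\sF_0$-measurable process with $\gamma$-H\"older paths in $E$. We consider
\begin{equation}\label{mixed}
\dd u_t=(Au_t+f(u_t))\,\dd t+\sigma(u_t)\,\dd W_t+g(u_t)\,\dd w_t .
\end{equation}

\begin{defn}{\rm
A \emph{mild solution} of (\ref{mixed}) is an adapted process $u$, with paths in $C^\alpha([0,T];V)$ for some $\alpha>1-\gamma$, such that
\[
u=S_\cdot u_0+\cS\Big(\int_0^\cdot f(u)\,\dd r+\int_0^\cdot\sigma(u)\,\dd W+\int_0^\cdot g(u)\,\dd w\Big).
\]}
\end{defn}

The following is a variant of \cite[Theorem 3.5]{PIX} for general drivers. The proof follows the smoothing and stopping scheme of \cite{MS,PIX}.

\begin{thm}\label{wp}
Let $f:V\to V$ and $\sigma:V\to L_2(U,V)$ be Lipschitz, let $g:V\to L(E,V)$ be of class $C^{1,1}$, and let $u_0\in V_{1/2}$. Then (\ref{mixed}) has a mild solution, with paths in $C^\alpha$ for every $\alpha<\frac12$. Two processes that solve (\ref{mixed}) up to a stopping time coincide up to that time. If $w$ is deterministic, then $\|u\|_{C^\alpha}$ has moments of all orders.
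\end{thm}

\para{Proof:} The events $\{[w]_\gamma\le K\}$ belong to $\sF_0$, so we may assume that $[w]_\gamma\le K$ for a constant $K$. Fix $\alpha\in(1-\gamma,\frac12)$, $\gamma'\in(1-\alpha,\gamma)$ and $p$ with $\alpha<\frac12-\frac1p$. Write $N=N_{\alpha,\rho}$.

\para{Step 1: Approximations.} Put $w^n_t=n\int_{t-1/n}^tw_{r\vee0}\,\dd r$. Then $[w^n]_\gamma\le K$, $[w^n-w]_{\gamma'}\le CKn^{\gamma'-\gamma}$, and $\dot w^n$ is bounded. With $w^n$ in place of $w$, (\ref{mixed}) is an It\^o equation with Lipschitz coefficients. It has a continuous mild solution $u^n$ with $\sup_t|u^n_t|\in L^p$ \cite[Chapter 7]{DZ}. Parts (a), (b) and (d) of Lemma \ref{weighted} show that $N(u^n)\in L^p$. Using part (c) for the integral against $w^n$, we get
\[
\|N(u^n)\|_p\le C+C\big(\rho^{-1}+\rho^{1/p-1/2}+K\rho^{-\gamma}\big)\big(1+\|N(u^n)\|_p\big).
\]
For $\rho$ large this gives $\sup_n\big\|\|u^n\|_{C^\alpha}\big\|_p<\infty$.

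\para{Step 2: Stability and uniqueness.} Let $u,v$ be $C^\alpha$ solutions with drivers $w,\tilde w$, both of $\gamma$-H\"older seminorm at most $K$. For $R>2|u_0|$ let
\[
\tau=T\wedge\inf\big\{t:\|u\|_{C^\alpha([0,t])}+\|v\|_{C^\alpha([0,t])}>R\big\}.
\]
A superscript $\tau$ denotes stopping at $\tau$, which increases neither $N$ nor H\"older seminorms. The process $e=u^\tau-v^\tau$ satisfies $N(e)\le R$ and $e=(\cS Z)^\tau$, where
\begin{align*}
Z={}&\int_0^\cdot\mathbf 1_{r\le\tau}(f(u)-f(v))\,\dd r+\int_0^\cdot\mathbf 1_{r\le\tau}(\sigma(u)-\sigma(v))\,\dd W\\
&+\int_0^\cdot(g(u^\tau)-g(v^\tau))\,\dd w^\tau+\int_0^\cdot g(v^\tau)\,\dd(w-\tilde w)^\tau .
\end{align*}
By Lemma \ref{weighted} and (\ref{comp}),
\[
\|N(e)\|_p\le C\big(\rho^{-1}+\rho^{1/p-1/2}+K(1+R)\rho^{-\gamma'}\big)\|N(e)\|_p+C(1+R)\big\|[w-\tilde w]_{\gamma'}\big\|_p .
\]
Taking $\rho$ large, we obtain
\begin{equation}\label{stopped}
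\big\|\|u^\tau-v^\tau\|_{C^\alpha}\big\|_p\le C_{K,R}\big\|[w-\tilde w]_{\gamma'}\big\|_p .
\end{equation}
The same argument applies when $\tau$ is replaced by its minimum with another stopping time. Taking $\tilde w=w$ and letting $R\to\infty$ proves the uniqueness statement.

\para{Step 3: Passage to the limit.} For the pair $(u^n,u^m)$, Step 1 gives $\PP(\tau<T)\le C_K/R$. By (\ref{stopped}), the sequence $(u^n)$ is therefore Cauchy in probability in $C^\alpha$. Its limit $u$ satisfies the moment bounds of Step 1, for every $p$, by Fatou's lemma. By Lemma \ref{weighted} and (\ref{comp}), each term of the equation converges in probability, so $u$ is a solution. By uniqueness it does not depend on $\alpha$. \qed

\begin{rem}\label{sections}{\rm
To take $w=B$, we realize $(B,W)$ on a product space and put $\sigma(B)$ into $\sF_0$. The approximations in Step 1 do not anticipate $w$, so the solution is adapted to the natural filtration of $(B,W)$. An It\^o integral of a continuous integrand is an almost sure limit of Riemann sums along a subsequence. Fubini's theorem therefore shows that, for almost every realization $w$ of $B$, the corresponding section of $u$ is the solution driven by the deterministic path $w$. Estimates for deterministic drivers are thus estimates conditional on $B$.}
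\end{rem}

\section{Fully coupled fast-slow SPDEs}\label{se-4}
The initial values are deterministic, with $X_0\in V_\beta$ for some $\beta>\frac12$ and $Y_0\in V_{1/2}$. We make the following assumptions.
\begin{enumerate}
\item[(A1)] The maps $b,F:V\times V\to V$ and $G:V\times V\to L_2(U,V)$ are Lipschitz, and $g:V\times V\to L(E,V)$ is of class $C^{1,1}$.
\item[(A2)] There is $\eta>0$ such that, for all $x,y,y'\in V$,
\[
2\langle y-y',F(x,y)-F(x,y')\rangle+|G(x,y)-G(x,y')|^2\le(2\lambda-\eta)|y-y'|^2 .
\]
\item[(A3)] $|G(x,y)|\le C(1+|x|+|y|^\zeta)$ for some $\zeta\in[0,1)$.
\end{enumerate}
For moment estimates we strengthen (A3) to
\begin{enumerate}
\item[(B1)] $|F(x,0)|+|G(x,y)|\le C(1+|y|^\zeta)$ for some $\zeta\in[0,1)$.
\end{enumerate}
Theorem \ref{wp}, applied on $V\times V$ with the generator $A\oplus\eps^{-1}A$, gives a unique mild solution of (\ref{fs}). Let $Y^{x,y}$ solve the frozen equation
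\begin{equation}\label{frozen}
\dd Y_t=(AY_t+F(x,Y_t))\,\dd t+G(x,Y_t)\,\dd W_t,\qquad Y_0=y .
\end{equation}

\begin{lem}\label{ergodic}
Assume {\rm(A1)--(A3)}. Then (\ref{frozen}) has a unique invariant probability measure $\mu^x$ with finite second moment, and the maps
\[
\bar b(x)=\int_Vb(x,y)\,\mu^x(\dd y),\qquad\bar g(x)=\int_Vg(x,y)\,\mu^x(\dd y)
\]
are Lipschitz. If {\rm(B1)} also holds, then $\Phi=b-\bar b$ and $\Phi=g-\bar g$ satisfy
\begin{equation}\label{mix}
|\E\,\Phi(x,Y^{x,y}_t)|\le Ce^{-ct}(1+|y|),\qquad t\ge0,\quad x,y\in V.
\end{equation}
In particular $|\Phi(x,y)|\le C(1+|y|)$.
\end{lem}

The averaged equation is
\begin{equation}\label{avg}
\dd\bar X_t=(A\bar X_t+\bar b(\bar X_t))\,\dd t+\bar g(\bar X_t)\,\dd B_t,\qquad\bar X_0=X_0 .
\end{equation}
By Theorem \ref{wp} it has a unique mild solution under the assumption
\begin{enumerate}
\item[(A4)] $\bar g$ is of class $C^{1,1}$.
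\end{enumerate}

\begin{lem}\label{suff}
Assume {\rm(A1)--(A3)}. Then {\rm(A4)} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $g$ does not depend on $y$;
\item[(b)] $F$ and $G$ do not depend on $x$;
\item[(c)] $F$ and $G$ are of class $C^{1,1}$, and {\rm(A2)} holds with $|G(x,y)-G(x,y')|^2$ multiplied by $3$.
\end{enumerate}
\end{lem}

These two lemmas are proved in \ref{app-A}. The last condition, needed only for the $L^p$ rate, is
\begin{enumerate}
\item[(B2)] $\bar g$ is bounded or affine.
\end{enumerate}

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}. Put $\kappa=H-\frac12$ in general, and $\kappa=\frac12$ if $g$ does not depend on $y$. Let $\alpha\in(0,\frac12)$ and $p\ge1$.
\begin{enumerate}
\item[(i)] We have
\[
\lim_{K\to\infty}\limsup_{\eps\to0}\PP\big(\|X^\eps-\bar X\|_{C^\alpha}>K\eps^\kappa\big)=0 .
\]
\item[(ii)] If {\rm(B1)} holds, then $\lim_{\eps\to0}\E\|X^\eps-\bar X\|_{C^\nu}^p=0$ for every $\nu<\beta\wedge H$.
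\item[(iii)] If {\rm(B1)} and {\rm(B2)} hold, then
\[
\big(\E\|X^\eps-\bar X\|_{C^\alpha}^p\big)^{1/p}\le C\eps^\kappa,\qquad\eps\in(0,1].
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{quenched}
Assume {\rm(A1)--(A4)} and {\rm(B1)}. In (\ref{fs}) and (\ref{avg}), replace $B$ by a deterministic path $w\in C^\gamma([0,T];E)$ with $\gamma\in(\frac12,1)$ and $[w]_\gamma\le K$. Then, for $\alpha\in(0,\frac12)$ and $p\ge1$,
\[
\big(\E\|X^\eps-\bar X\|_{C^\alpha}^p\big)^{1/p}\le C_K\,\eps^{\gamma-1/2},\qquad\eps\in(0,1].
\]
If $g$ does not depend on $y$, the right-hand side can be replaced by $C_K\eps^{1/2}$.
\end{thm}

\begin{rem}\label{compare}{\rm
The setting of \cite{PIX} is a special case. There $g=g(x)$, and the noise is $\sum_i\sqrt{\lambda_i}\beta^H_ie_i$ with $\sum_i\sqrt{\lambda_i}<\infty$. Take $E=\ell^1$ and $B=(\sqrt{\lambda_i}\beta_i^H)_i$. The norm of $g(x)$ in $L(E,V)$ is then $\sup_i|g(x)e_i|$, and their conditions on $g$ say that it is of class $C^{1,1}$. Our condition on $A$ is the Poincar\'e inequality used in their Appendix A. Their dissipativity conditions give (A2), the Hilbert--Schmidt norm being that of It\^o's isometry. Their inequality $\langle y,F(x,y)\rangle\le-\beta_1|y|^2+\beta_2$, applied to unit vectors $y$, shows that $F(\cdot,0)$ is bounded. Since they assume $G$ bounded, (B1) holds.

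Their integral agrees with Young's for H\"older integrands \cite{Za}, and their norm $\|\cdot\|_{\alpha,T}$ is dominated by $\|\cdot\|_{C^\nu}$ for $\nu>\alpha$. Hence part (ii) contains \cite[Theorem 4.4]{PIX}, without the boundedness of $b$, and part (i) adds the rate. We do not know whether (B2) can be removed from part (iii).}
\end{rem}

\begin{rem}{\rm
Here is a fully coupled example. Let $A$ be the Dirichlet Laplacian on $V=L^2(0,1)$, let $E=C[0,1]$, and let $\mathcal J:V\to L^\infty(0,1)$ be linear with norm at most one. For $\varphi,\psi\in C^2_b(\mathbb R^2)$ with $\sup|\partial_2\psi|<\pi^2$, put $g(x,y)v=\varphi(\mathcal Jx,\mathcal Jy)v$ and $F(x,y)=\psi(\mathcal Jx,\mathcal Jy)$. Let $G$ be constant and let $b$ be any Lipschitz map. Then all the conditions above hold, (A4) by Lemma \ref{suff}(c).}
\end{rem}

\subsection{A priori estimates}\label{se-apriori}
In this subsection (A1)--(A4) and (B1) hold, and the driver is a deterministic path $w\in C^\gamma$ with $\gamma\in(\frac12,1)$. We write $(X,Y)$ for $(X^\eps,Y^\eps)$ and $\E_u$ for $\E[\,\cdot\,|\sF_u]$. Decreasing $\beta$ if necessary, we fix $p\ge2$ and exponents with
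\[
1-\gamma<a<a'<\tfrac12<\beta\le\gamma,\qquad\theta\in(0,1),\qquad\beta\theta>\tfrac12 .
\]
Put
\[
\Theta=\sup_{s<t}\frac{\|X_{s,t}\|_p}{(t-s)^\beta}.
\]
This quantity is finite for each $\eps$. Indeed, Theorem \ref{wp} and (\ref{young}) show that $\int_0^\cdot b(X,Y)\,\dd r+\int_0^\cdot g(X,Y)\,\dd w$ has a $\gamma$-H\"older seminorm in $L^p$, and Lemma \ref{maxreg} and (\ref{semi}) apply. Define the residual $R=R^b+R^g$ by
\[
R^b_t=\int_0^t\big(b(X_r,Y_r)-\bar b(X_r)\big)\dd r,\qquad R^g_t=\int_0^t\big(g(X_r,Y_r)-\bar g(X_r)\big)\dd w_r .
\]
Then
\begin{equation}\label{res-eq}
X=S_\cdot X_0+\cS\Big(\int_0^\cdot\bar b(X)\,\dd r+\int_0^\cdot\bar g(X)\,\dd w+R\Big).
\end{equation}

For $u\in[0,T]$, let $\hat Y=\hat Y^u$ solve the fast equation in (\ref{fs}) with $X_t$ replaced by $X_{t\wedge u}$, and put $D=Y-\hat Y$. Thus $D=0$ on $[0,u]$ and $\hat Y^T=Y$. Condition (A2) contracts only second moments, so we use the norm
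\[
\|\xi\|_{p|u}=\big\|(\E_u|\xi|^2)^{1/2}\big\|_p,\qquad\text{which satisfies}\quad\|\E_u\xi\|_p\le\|\xi\|_{p|u}\le\|\xi\|_p .
\]

\begin{lem}\label{fast}
Let $u,s,t\in[0,T]$ with $0\le t-s\le\eps$, and let $q\ge2$. Then
\begin{equation}\label{fast1}
\|\hat Y_s\|_q\le C_q,\qquad\|\hat Y_{s,t}\|_q\le C_q\Big(\frac{t-s}\eps\Big)^{a'},
\end{equation}
and the same bounds hold for $Y$. If $u\le s$, then
\begin{equation}\label{fast2}
\|D_s\|_{p|u}\le C\Theta(s-u)^\beta,\qquad\|D_{s,t}\|_{p|u}\le C\Theta(t-u)^\beta\Big(\frac{t-s}\eps\Big)^{a'} .
\end{equation}
\end{lem}

The proof is in \ref{app-B}. We next estimate the residual on a single block. For an interval $I$, put
\[
\omega_b(I)=|I|,\qquad\omega_g(I)=|I|^\gamma[w]_{\gamma;I}.
\]

\begin{lem}\label{block}
Let $I=[v,v']\subset[0,T]$ with $|I|\le\eps$, let $u\in[0,v]$, and put $d=\Theta(v-u+\eps)^\beta$. For $\star\in\{b,g\}$,
\begin{align}
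\|R^\star_{v,v'}\|_p&\le C\omega_\star(I)\big(1+(\Theta\eps^\beta)^\theta\big),\label{block1}\\
\|\E_uR^\star_{v,v'}\|_p&\le C\omega_\star(I)\big(e^{-c(v-u)/\eps}+d^\theta\big).\label{block2}
\end{align}
\end{lem}

\para{Proof:} We treat $\star=g$ and put $\Phi=g-\bar g$. For a process $\phi$ on $I$, let
\[
\langle\!\langle\phi\rangle\!\rangle=\sup_{r\in I}\|\phi_r\|_p+\sup_{r<r',\ r,r'\in I}\Big(\frac\eps{r'-r}\Big)^a\|\phi_{r,r'}\|_p .
\]
By (\ref{young}), $\|\int_I\phi\,\dd w\|_p\le C\omega_g(I)\langle\!\langle\phi\rangle\!\rangle$. Below, $r<r'$ are points of $I$ and $\delta=(r'-r)/\eps\le1$. We repeatedly use the inequality $x\wedge1\le x^\theta$.

The map $\Phi$ is Lipschitz and $|\Phi(x,y)|\le C(1+|y|)$. Hence (\ref{fast1}) gives $\|\Phi(X_r,Y_r)\|_p\le C$ and
\begin{equation}\label{xincr}
\|\Phi(X_{r'},Y_r)-\Phi(X_r,Y_r)\|_p\le C\big(\Theta(r'-r)^\beta\wedge1\big)\le C(\Theta\eps^\beta)^\theta\delta^a,
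\end{equation}
where we used $\beta\theta>a$. Also $\|\Phi(X_{r'},Y_{r'})-\Phi(X_{r'},Y_r)\|_p\le C\delta^a$. This proves (\ref{block1}).

Since $w$ is deterministic, $\E_u$ commutes with the Young integral. Therefore $\E_uR^g_{v,v'}=\int_I(\phi^1+\phi^2)\,\dd w$, where
\[
\phi^1_r=\E_u\Phi(X_u,\hat Y_r),\qquad\phi^2_r=\E_u\big[\Phi(X_r,Y_r)-\Phi(X_u,\hat Y_r)\big].
\]
After time $u$, the process $\hat Y$ solves the frozen equation with parameter $X_u$, run at speed $1/\eps$. The Markov property, (\ref{mix}) and (\ref{fast1}) give
\[
\|\phi^1_r\|_p\le Ce^{-c(v-u)/\eps},\qquad\|\phi^1_{r,r'}\|_p\le C\delta^{a'}.
\]
The increment is also bounded by twice the first bound. Taking the geometric mean with weights $1-a/a'$ and $a/a'$, we get $\langle\!\langle\phi^1\rangle\!\rangle\le Ce^{-c(v-u)/\eps}$ with a smaller $c$.

For $\phi^2$, note that $r'-u\le v-u+\eps$. By Lemma \ref{fast},
\[
\|\phi^2_r\|_p\le C\big(\|X_{u,r}\|_p+\|D_r\|_{p|u}\big)\wedge C\le Cd^\theta .
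\]
The increment $\phi^2_{r,r'}$ is the conditional expectation of
\[
\big[\Phi(X_{r'},Y_r)-\Phi(X_r,Y_r)\big]+\big[g(X_{r'},Y_{r'})-g(X_u,\hat Y_{r'})-g(X_{r'},Y_r)+g(X_u,\hat Y_r)\big],
\]
because $\bar g$ cancels in the second bracket. By (\ref{xincr}), the first bracket contributes at most $Cd^\theta\delta^a$. By (\ref{four}), the norm of the second is at most
\[
C|D_{r,r'}|+C(\chi\wedge1)|\hat Y_{r,r'}|,\qquad\chi:=|X_{u,r'}|+|D_r| .
\]
Combining (\ref{fast1}) and (\ref{fast2}) gives $\|D_{r,r'}\|_{p|u}\le C(d\wedge1)\delta^{a'}\le Cd^\theta\delta^a$. For the last term, the conditional Cauchy--Schwarz inequality and then H\"older's inequality give
\[
\big\|\E_u[(\chi\wedge1)|\hat Y_{r,r'}|]\big\|_p\le\big\|(\E_u\chi^2)^{\theta/2}(\E_u|\hat Y_{r,r'}|^2)^{1/2}\big\|_p\le\|\chi\|_{p|u}^\theta\,\|\hat Y_{r,r'}\|_{p/(1-\theta)}\le Cd^\theta\delta^a .
\]
Thus $\langle\!\langle\phi^2\rangle\!\rangle\le Cd^\theta$, which proves (\ref{block2}).

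For $\star=b$, take $\Phi=b-\bar b$. Only the bounds on $\|\Phi(X_r,Y_r)\|_p$, $\|\phi^1_r\|_p$ and $\|\phi^2_r\|_p$ are then needed. These used nothing but the Lipschitz property and (\ref{mix}). \qed

\medskip
The blocks now add up like orthogonal random variables.

\begin{lem}\label{residual}
Let $0\le s<t\le T$, and divide $[s,t]$ into $n=\lceil(t-s)/\eps\rceil$ intervals $I_0,\dots,I_{n-1}$ of equal length. For $\star\in\{b,g\}$,
\begin{equation}\label{key}
\|R^\star_{s,t}\|_p\le C(1+\Theta^\theta)\Big(\sum_{k=0}^{n-1}\omega_\star(I_k)^2\Big)^{1/2}.
\end{equation}
\end{lem}

\para{Proof:} For $n=1$ this follows from (\ref{block1}). Let $n\ge2$, so that $\eps/2<|I_k|\le\eps$. Write $I_k=[t_k,t_{k+1}]$, $\xi_k=R^\star_{t_k,t_{k+1}}$, $\omega_k=\omega_\star(I_k)$ and $\Sigma=(\sum_k\omega_k^2)^{1/2}$. With the constant $c$ of (\ref{block2}), put
\[
q_j=e^{-cj/2}+\Theta^\theta\big((j+1)\eps\big)^{\beta\theta},\qquad J=\lceil c^{-1}\log(1/\eps)\rceil .
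\]
Lemma \ref{block} gives
\begin{equation}\label{lag}
\|\xi_k\|_p\le C\omega_kq_0,\qquad\|\E_{t_{k-j}}\xi_k\|_p\le C\omega_kq_j\quad(0\le j\le k).
\end{equation}
For $0\le j\le k$ let $m^j_k=\E_{t_{k-j+1}}\xi_k-\E_{t_{k-j}}\xi_k$. Since $q_{j-1}\le Cq_j$, (\ref{lag}) gives $\|m^j_k\|_p\le C\omega_kq_j$. As $\xi_k$ is $\sF_{t_{k+1}}$-measurable, a telescoping sum yields
\[
R^\star_{s,t}=\sum_{j=0}^J\ \sum_{k=j}^{n-1}m^j_k+\sum_{k=0}^{n-1}\E_{t_{k-(k\wedge J)}}\xi_k .
\]
For fixed $j$, the sequence $(m^j_k)_k$ consists of martingale differences in the Hilbert space $V$. The inequalities of Burkholder and Minkowski give
\[
\Big\|\sum_{k=j}^{n-1}m^j_k\Big\|_p\le C\Big(\sum_{k=j}^{n-1}\|m^j_k\|_p^2\Big)^{1/2}\le Cq_j\Sigma .
\]
By (\ref{lag}) and the Cauchy--Schwarz inequality, the remaining sum has $L^p$ norm at most
\[
C\sum_k\omega_kq_{k\wedge J}\le C\Sigma\Big(\sum_{j=0}^Jq_j+\sqrt n\,q_J\Big).
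\]
Finally, $n\le(T+1)/\eps$ and $e^{-cJ/2}\le\sqrt\eps$. Hence
\[
\sum_{j=0}^Jq_j+\sqrt n\,q_J\le C+C\Theta^\theta(J+1)^2\eps^{\beta\theta-1/2}\le C(1+\Theta^\theta),
\]
because $\beta\theta>\frac12$ and $J$ grows only logarithmically. \qed

\medskip
The intervals in Lemma \ref{residual} have length at most $\ell:=\eps\wedge(t-s)$. Consequently
\begin{equation}\label{key2}
\|R^b_{s,t}\|_p\le C(1+\Theta^\theta)(t-s)^{1/2}\ell^{1/2},\qquad\|R^g_{s,t}\|_p\le C(1+\Theta^\theta)[w]_\gamma(t-s)^{1/2}\ell^{\gamma-1/2}.
\end{equation}

\begin{lem}\label{apriori}
Uniformly in $\eps\in(0,1]$, we have $\Theta+\|\bar X\|_{C^\beta}\le C\exp\big(C[w]_\gamma^{1/\gamma}\big)$.
\end{lem}

\para{Proof:} Regard $X$ and $R$ as paths in $L^p(\Omega;V)$, and let $N=N_{\beta,\rho}$ refer to that space. Then $N(X)<\infty$. By (\ref{key2}) with $\ell\le t-s$, and since $\beta\le\gamma$,
\[
N(R)\le C(1+[w]_\gamma)(1+\Theta^\theta).
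\]
The maps $\bar b$ and $\bar g$ are Lipschitz, so (\ref{res-eq}), (\ref{semi}) and Lemma \ref{weighted} give
\[
N(X)\le C+C\big(\rho^{-1}+\rho^{-\gamma}[w]_\gamma\big)(1+N(X))+CN(R).
\]
Choose $\rho=C'(1+[w]_\gamma)^{1/\gamma}$, with $C'$ so large that the factor in front of $1+N(X)$ is at most $\frac12$. Then
\[
\Theta\le\rho^\beta e^{\rho T}N(X)\le\Lambda(1+\Theta^\theta),\qquad\Lambda:=C\exp\big(C[w]_\gamma^{1/\gamma}\big).
\]
Since $\Theta<\infty$ and $\theta<1$, we conclude that $\Theta\le1\vee(2\Lambda)^{1/(1-\theta)}$. The same argument with $R=0$ bounds $\bar X$. \qed

\medskip
The last lemma of this subsection is a pathwise estimate. Its constant depends on the driver but not on $X$, which allows us to take moments.

\begin{lem}\label{stability}
Let $\alpha\in(1-\gamma,\frac12)$. There is a nondecreasing function $\mathcal K:[0,\infty)\to[0,\infty)$, independent of $\eps$ and $w$, such that almost surely
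\[
\|X-\bar X\|_{C^\alpha}\le\mathcal K([w]_\gamma)\,\|R\|_{C^\alpha}.
\]
Under {\rm(B2)} one can take $\mathcal K(x)=C\exp(Cx^q)$ for some $q<2$.
\end{lem}

\para{Proof:} Let $e=X-\bar X$, $N=N_{\alpha,\rho}$ and $O=O_{\alpha,\rho}(\bar X)$. Let $M$ be the constant of $\bar g$ in (\ref{four}). Subtract (\ref{avg}) from (\ref{res-eq}) and apply Lemma \ref{weighted} and (\ref{comp}) pathwise:
\[
N(e)\le C_0\big(\rho^{-1}+\rho^{-\gamma}[w]_\gamma(1+MO)\big)N(e)+CN(R).
\]
Hence $\|e\|_{C^\alpha}\le C\rho^\alpha e^{\rho T}\|R\|_{C^\alpha}$ as soon as
\begin{equation}\label{small}
C_0\big(\rho^{-1}+\rho^{-\gamma}[w]_\gamma(1+MO)\big)\le\tfrac12 .
\end{equation}
In general $O\le[\bar X]_\alpha$, and Lemma \ref{apriori} lets us achieve (\ref{small}) with $\rho$ a nondecreasing function of $[w]_\gamma$. If $\bar g$ is affine, then $M=0$ and $\rho=C(1+[w]_\gamma)^{1/\gamma}$ suffices.

Suppose now that $\bar g$ is bounded, and fix $\delta\in(0,\gamma-\frac12)$. Put $Z=\int_0^\cdot\bar g(\bar X)\,\dd w$ and $h=t-s$. For $h\le1/\rho$, (\ref{young}) gives
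\[
|Z_{s,t}|\le k(\rho h)^\alpha,\qquad k:=C[w]_\gamma\rho^{-\gamma}(1+O).
\]
Cutting longer intervals into pieces of length at most $1/\rho$, we get $|Z_{s,t}|\le k(\rho h)^\alpha+2k\rho h$ for all $s<t$. In particular $[Z]_\alpha\le Ck\rho$, so $\sup_t|(\cS Z)_t|\le Ck\rho$ by Lemma \ref{maxreg}. Gronwall's inequality in the mild form of (\ref{avg}) then gives $\sup_t|\bar X_t|\le C(1+k\rho)$.

It follows that the increments of $Z+\int_0^\cdot\bar b(\bar X)\,\dd r$ are bounded by $k(\rho h)^\alpha+C(1+k\rho)h^{1-\delta}$. A second application of Lemma \ref{maxreg} gives
\[
|\bar X_{s,t}|\le Ch^\alpha+Ck(\rho h)^\alpha+C(1+k\rho)h^{1-\delta}.
\]
For $h\le1/\rho$ we have $h^{1-\delta}\le\rho^{\delta-1}(\rho h)^\alpha$. Therefore
\[
O\le C+Ck\rho^\delta\le C+C[w]_\gamma\rho^{\delta-\gamma}(1+O).
\]
Take $\rho=C'(1+[w]_\gamma)^q$ with $q=1/(\gamma-\delta)<2$ and $C'$ large. Since $O<\infty$, we get $O\le C$ with $C$ independent of $C'$. Increasing $C'$ once more gives (\ref{small}). \qed

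\subsection{The proofs of Theorems \ref{main} and \ref{quenched}}
It suffices to consider $\alpha$ close to $\frac12$ and $p$ large. We may therefore assume $1-\gamma<\alpha<\frac12-\frac1p$. Note that $R^g=0$ if $g$ does not depend on $y$.

\para{Step 1: Theorem \ref{quenched}.} By (\ref{key2}) with $\ell\le\eps$, Lemma \ref{apriori} and (\ref{kolm}),
\[
\big\|\|R^b\|_{C^\alpha}\big\|_p\le C_K\eps^{1/2},\qquad\big\|\|R^g\|_{C^\alpha}\big\|_p\le C_K\eps^{\gamma-1/2}.
\]
Lemma \ref{stability} completes the proof.

\para{Step 2: Theorem \ref{main}(iii).} Assume (B1). Fix $\gamma\in(\frac12,H)$ and apply Section \ref{se-apriori} conditionally on $B$, as explained in Remark \ref{sections}. From now on $\|\cdot\|_p$ refers to both noises. By (\ref{gauss}), the random variable $\Lambda=C\exp(C[B]_\gamma^{1/\gamma})$ has moments of all orders, and
\[
\|\omega_g(I)\|_{2p}\le C|I|^H .
\]
Lemmas \ref{residual} and \ref{apriori} give $\E[|R^g_{s,t}|^p\,|\,B]\le\Lambda^p(\sum_k\omega_g(I_k)^2)^{p/2}$. Taking expectations and using the Cauchy--Schwarz and Minkowski inequalities,
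\[
\|R^g_{s,t}\|_p\le\|\Lambda\|_{2p}\Big(\sum_k\|\omega_g(I_k)\|_{2p}^2\Big)^{1/2}\le C\Big(\sum_k|I_k|^{2H}\Big)^{1/2}\le C(t-s)^{1/2}\eps^{H-1/2}.
\]
In the same way $\|R^b_{s,t}\|_p\le C(t-s)^{1/2}\eps^{1/2}$. By (\ref{kolm}), for every $p$,
\begin{equation}\label{annealed}
\big\|\|R\|_{C^\alpha}\big\|_p\le C\eps^\kappa .
\end{equation}
Under (B2), $\mathcal K([B]_\gamma)$ has moments of all orders by (\ref{gauss}). Part (iii) follows from Lemma \ref{stability}, (\ref{annealed}) and H\"older's inequality.

\para{Step 3: Theorem \ref{main}(ii).} Without (B2), the factor $\mathcal K([B]_\gamma)$ is still finite almost surely. Thus (\ref{annealed}) gives $\|X^\eps-\bar X\|_{C^\alpha}\to0$ in probability. Given $\nu<\beta\wedge H$, choose $\nu'$ and $\gamma$ with $\nu\vee\frac12<\nu'<\gamma<\beta\wedge H$, and use Lemma \ref{apriori} with $\beta=\gamma$. Together with (\ref{gauss}) and (\ref{kolm}), it shows that $\|X^\eps-\bar X\|_{C^{\nu'}}$ is bounded in every $L^p$, uniformly in $\eps$. Interpolation between $C^\alpha$ and $C^{\nu'}$ gives convergence in probability in $C^\nu$. Uniform integrability gives convergence of all moments.

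\para{Step 4: Theorem \ref{main}(i).} Now only (A1)--(A4) are assumed. Let $\vartheta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The map $\pi_n(x)=\vartheta(|x|^2/n^2)x$ is bounded, is of class $C^{1,1}$, and is the identity on $\{|x|\le n\}$.

Replace $x$ by $\pi_n(x)$ in $b,g,F,G$. The averaged coefficients become $\bar b\circ\pi_n$ and $\bar g\circ\pi_n$, and the new system satisfies (A1)--(A4), (B1) and (B2). Denote its slow component by $X^{\eps,n}$ and its averaged limit by $\bar X^n$.

Let $\Omega_n=\{\sup_t|\bar X_t|<n-1\}$, and let $\eps$ be so small that $K\eps^\kappa<1$. By the uniqueness statement of Theorem \ref{wp}, $\bar X^n=\bar X$ on $\Omega_n$. If in addition $\|X^{\eps,n}-\bar X^n\|_{C^\alpha}\le K\eps^\kappa$, then $X^{\eps,n}$ stays in $\{|x|<n\}$, and the same statement gives $X^{\eps,n}=X^\eps$. Part (iii) and Markov's inequality now yield
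\[
\PP\big(\|X^\eps-\bar X\|_{C^\alpha}>K\eps^\kappa\big)\le\PP(\Omega_n^c)+C_n/K .
\]
Let $\eps\to0$, then $K\to\infty$, and finally $n\to\infty$. \qed

\subsection{Optimality of the rates}
The rates are already attained in a linear scalar model. Take $V=U=E=\mathbb R$, $A=-1$, $F=0$, $G=\sqrt2$ and $X_0=Y_0=0$, and let $B$ be a standard fBm. Then $\mu^x$ is the standard normal law and
\[
\E[Y^\eps_rY^\eps_{r'}]=e^{-|r-r'|/\eps}-e^{-(r+r')/\eps}.
\]

Let $b=0$ and $g(x,y)=y$. All our assumptions hold, and $\bar X=0$. Conditionally on $W$, the variable $X^\eps_T=\int_0^Te^{-(T-r)}Y^\eps_r\,\dd B_r$ is a Wiener integral. Hence
\[
\E|X^\eps_T|^2=H(2H-1)\int_0^T\!\!\int_0^Te^{-(2T-r-r')}\,\E[Y^\eps_rY^\eps_{r'}]\,|r-r'|^{2H-2}\,\dd r\,\dd r' .
\]
The term $e^{-(r+r')/\eps}$ contributes $O(\eps^{2H})$. In the other term, substitute $r'=r+\eps z$ and use dominated convergence. This gives
\[
\lim_{\eps\to0}\eps^{1-2H}\,\E|X^\eps_T-\bar X_T|^2=H\,\Gamma(2H)\,(1-e^{-2T})>0 .
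\]
For $b(x,y)=y$ and $g=0$, the same computation gives $\eps^{-1}\E|X^\eps_T-\bar X_T|^2\to1-e^{-2T}$.

In both cases Theorem \ref{main}(iii) bounds the fourth moment by $C\eps^{4\kappa}$. The Paley--Zygmund inequality then gives $\PP(|X^\eps_T-\bar X_T|>c\eps^\kappa)\ge c$ for small $\eps$. So neither value of $\kappa$ can be increased, in part (i) or in part (iii).

The exponent $\gamma-\frac12$ in Theorem \ref{quenched} is optimal too. In the first example $X^\eps_T$ is linear in the driver. If the theorem held with an exponent $\kappa'>\gamma-\frac12$, we would have $\|X^\eps_T\|_2\le C[w]_\gamma\eps^{\kappa'}$ for every $w$. Taking for $w$ an fBm with $\gamma<H<1\wedge(\kappa'+\frac12)$ contradicts the limit above.

\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}
\section{The frozen equation}\label{app-A}
The arguments of this appendix are standard for dissipative equations. We include them because our hypotheses differ from those of \cite[Appendix A]{PIX}.

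\begin{lem}\label{energy}
Let $z$ be a mild solution of $\dd z_t=(Az_t+f_t)\,\dd t+\sigma_t\,\dd W_t$ for $t\ge u$, where $f$ and $\sigma$ are progressively measurable. Assume that the supremum of $|z|+|f|+|\sigma|$ over any bounded interval has moments of all orders. Let $q\ge2$ and $c_0>0$, and suppose that
\[
2\langle z_t,f_t\rangle+(q-1)|\sigma_t|^2\le(2\lambda-c_0)|z_t|^2+\psi_t^2
\]
for a nonnegative process $\psi$. Then, with $C$ depending only on $q$ and $c_0$,
\[
\E_u|z_t|^q\le e^{-c_0(t-u)/2}|z_u|^q+C\int_u^te^{-c_0(t-r)/2}\,\E_u\psi_r^q\,\dd r .
\]
\end{lem}

\para{Proof:} The process $z^n=n(n-A)^{-1}z$ is a strong solution of the equation with data $n(n-A)^{-1}f$ and $n(n-A)^{-1}\sigma$. Apply It\^o's formula to $e^{c_0(t-u)/2}|z^n_t|^q$, use $\langle Az^n,z^n\rangle\le-\lambda|z^n|^2$, take $\E_u$, and let $n\to\infty$ by dominated convergence. The resulting integrand is at most $e^{c_0(r-u)/2}$ times the conditional expectation of
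\[
\tfrac{c_0}2|z_r|^q+\tfrac q2|z_r|^{q-2}\big(-c_0|z_r|^2+\psi_r^2\big).
\]
By Young's inequality for products, this expression is at most $C\psi_r^q$. \qed

\medskip
Conditions (A1)--(A3) and Young's inequality for products give, for every $q\ge2$,
\begin{align}
2\langle y,F(x,y)\rangle+(q-1)|G(x,y)|^2&\le(2\lambda-\tfrac\eta2)|y|^2+C_q(1+|x|^2),\label{diss1}\\
2\langle y-y',F(x,y)-F(x',y')\rangle+|G(x,y)-G(x',y')|^2&\le(2\lambda-\tfrac\eta2)|y-y'|^2+C|x-x'|^2.\label{diss2}
\end{align}
Under (B1), the term $|x|^2$ can be omitted from (\ref{diss1}).

\para{The Proof of Lemma \ref{ergodic}:} By Lemma \ref{energy}, (\ref{diss1}) and (\ref{diss2}),
\[
\E|Y^{x,0}_t|^2\le C(1+|x|^2),\qquad\E|Y^{x,y}_t-Y^{x',y'}_t|^2\le e^{-\eta t/4}|y-y'|^2+C|x-x'|^2 .
\]
For $t>0$, the transition operators of (\ref{frozen}) are therefore strict contractions of the complete space of probability measures with finite second moment, equipped with the Wasserstein distance $\mathcal W_2$. They commute, so they have a unique common fixed point $\mu^x$.

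Letting $t\to\infty$ gives $\mathcal W_2(\mu^x,\mu^{x'})\le C|x-x'|$. Hence $\bar b$ and $\bar g$ are Lipschitz. Under (B1) we also get $\sup_x\int|z|^2\mu^x(\dd z)<\infty$. Since $\Phi(x,\cdot)$ is centered under the invariant measure $\mu^x$,
\[
|\E\,\Phi(x,Y^{x,y}_t)|\le C\int_V\E|Y^{x,y}_t-Y^{x,z}_t|\,\mu^x(\dd z)\le Ce^{-\eta t/8}(1+|y|).
\]
This is (\ref{mix}). \qed

\para{The Proof of Lemma \ref{suff}:} Case (a) is trivial, and in case (b) the measure $\mu^x$ does not depend on $x$. For (c), fix $x,v,v'\in V$. For $i,j\in\{0,1\}$ put
\[
x^{ij}=x+iv+jv',\qquad Y^{ij}=Y^{x^{ij},0},\qquad Z^{ij}=(x^{ij},Y^{ij}).
\]
In case (c), inequality (\ref{diss2}) holds with the factor $3$ in front of the term involving $G$. Lemma \ref{energy} with $q=4$ gives $\|Z^{10}_t-Z^{00}_t\|_4\le C|v|$ and $\|Z^{01}_t-Z^{00}_t\|_4\le C|v'|$ for all $t$. Thus $\Pi=|Z^{10}-Z^{00}||Z^{01}-Z^{00}|$ satisfies $\|\Pi_t\|_2\le C|v||v'|$.

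Let $\tilde Y=Y^{10}+Y^{01}-Y^{00}$. For $\varphi\in\{F,G,g\}$, the $C^{1,1}$ property gives
\begin{equation}\label{second}
\varphi(Z^{11})-\varphi(Z^{10})-\varphi(Z^{01})+\varphi(Z^{00})=\varphi(x^{11},Y^{11})-\varphi(x^{11},\tilde Y)+r_\varphi,\qquad|r_\varphi|\le C\Pi .
\end{equation}
By (\ref{second}) for $F$ and $G$, and by (A2), the process $Y^{11}-\tilde Y$ satisfies the hypothesis of Lemma \ref{energy} with $q=2$, $c_0=\eta/2$ and $\psi=C\Pi$. Hence $\|Y^{11}_t-\tilde Y_t\|_2\le C|v||v'|$. Now take $\varphi=g$ in (\ref{second}), take expectations, and let $t\to\infty$. We obtain
\[
|\bar g(x^{11})-\bar g(x^{10})-\bar g(x^{01})+\bar g(x^{00})|\le C|v||v'|,
\]
which proves (A4). \qed

\section{Technical proofs}\label{app-B}
\para{The Proof of Lemma \ref{maxreg}:} Let $h=t-s$. Since $\int_0^sAS_{t-r}\,\dd r=S_t-S_h$, formula (\ref{conv}) gives
\begin{align*}
(\cS Z)_{s,t}={}&S_hZ_{s,t}+\int_s^tAS_{t-r}(Z_r-Z_t)\,\dd r\\
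&+(S_h-\mathrm{id})S_sZ_s+\int_0^s(S_h-\mathrm{id})AS_{s-r}(Z_r-Z_s)\,\dd r .
\end{align*}
By (\ref{semi}), the norm of the right-hand side is at most
\[
Cm(h)+C(1\wedge h/s)\,m(s)+C\int_0^\infty(1\wedge h/r)\,m(r)\,\frac{\dd r}r .
\]
Each term is at most $Cm(h)$, because $a_1,a_2\in(0,1)$. \qed

\para{The Proof of Lemma \ref{weighted}:} We first note that, for a path $Z$ with $Z_0=0$,
\begin{equation}\label{local}
|Z_{s,t}|\le Ke^{\rho t}(\rho(t-s))^a\ \text{ whenever } t-s\le1/\rho\quad\Longrightarrow\quad N(Z)\le4K .
\end{equation}
Indeed, cutting an arbitrary interval $[s,t]$ at the points $t-j/\rho$ gives $|Z_{s,t}|\le Ke^{\rho t}\sum_{j\ge0}e^{-j}\le2Ke^{\rho t}$.

For (a), apply Lemma \ref{maxreg} on $[0,t]$ with $m(h)=N(Z)e^{\rho t}(\rho h)^a$, and then (\ref{local}). For $t-s\le1/\rho$ we have
\[
\Big|\int_s^tf\,\dd r\Big|\le e^{\rho t}(t-s)|f|_\rho,\qquad\Big|\int_s^tf\,\dd w\Big|\le Ce^{\rho t}(t-s)^\gamma[w]_\gamma N(f),
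\]
the second bound by (\ref{young}). Now (\ref{local}) gives (b) and (c). These arguments, and the proof of Lemma \ref{maxreg}, use only operator norm bounds. They therefore apply equally in $L^p(\Omega;V)$.

For (d), let $Z=\int_0^\cdot\sigma\,\dd W$ and $I_j=[j/\rho,(j+2)/\rho]\cap[0,T]$ for integers $0\le j\le\rho T$. The Burkholder--Davis--Gundy inequality and (\ref{kolm}) give
\[
\big\|[Z]_{a;I_j}\big\|_p\le Ce^j\rho^{a-1/2}\big\||\sigma|_\rho\big\|_p .
\]
The hypothesis of (\ref{local}) holds with $K=\max_je^{-j}\rho^{-a}[Z]_{a;I_j}$. There are at most $\rho T+1$ indices, so $\|K\|_p\le C\rho^{1/p-1/2}\big\||\sigma|_\rho\big\|_p$. \qed

\para{The Proof of Lemma \ref{fast}:} After the time change $t\mapsto\eps t$, the fast equation has $\eps=1$ and is posed on $[0,T/\eps]$. We work on this time scale, and all constants below are independent of the length of the interval.

Lemma \ref{energy} and (\ref{diss1}), under (B1), give $\|\hat Y_s\|_q\le C_q$. Since $|F(x,y)|+|G(x,y)|\le C(1+|y|)$, the drift $f$ and the diffusion coefficient $\sigma$ in the equation for $\hat Y$ are also bounded in $L^q$. For $h=t-s\le1$,
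\begin{equation}\label{yincr}
\hat Y_{s,t}=(S_h-\mathrm{id})S_sY_0+\int_0^tk(r)f_r\,\dd r+\int_0^tk(r)\sigma_r\,\dd W_r,
\end{equation}
where $k(r)=S_{t-r}-S_{s-r}$ for $r<s$ and $k(r)=S_{t-r}$ for $r\ge s$. By (\ref{semi}), $|k(r)|\le C(h/(s-r))^{a'}e^{-\lambda(s-r)/2}$ for $r<s$, and $|k(r)|\le1$ otherwise. As $a'<\frac12$,
\[
\int_0^t|k(r)|\,\dd r+\Big(\int_0^t|k(r)|^2\,\dd r\Big)^{1/2}\le Ch^{a'}.
\]
Since $Y_0\in V_{1/2}$, the Burkholder--Davis--Gundy and Minkowski inequalities give (\ref{fast1}).

Next, Lemma \ref{energy} and (\ref{diss2}) give, for $s\ge u$,
\[
\E_u|D_s|^2\le C\int_u^se^{-\eta(s-r)/4}\,\E_u|X_{u,r}|^2\,\dd r .
\]
Taking norms in $L^{p/2}$, we get $\|D_s\|_{p|u}\le C\sup_{r\in[u,s]}\|X_{u,r}\|_p$. The increment $D_{s,t}$ has the form (\ref{yincr}), with zero initial value and with integrands that vanish before $u$ and satisfy $|f_r|+|\sigma_r|\le C(|X_{u,r}|+|D_r|)$ afterwards. The conditional It\^o isometry and Minkowski's inequality then give
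\[
\|D_{s,t}\|_{p|u}\le Ch^{a'}\sup_{r\in[u,t]}\|X_{u,r}\|_p .
\]
Returning to the original time scale and using the definition of $\Theta$, we obtain (\ref{fast2}). \qed

\begin{thebibliography}{99}
\bibitem{DZ} G. Da Prato, J. Zabczyk, {\em Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
\bibitem{FHL} P. K. Friz, A. Hocquet, K. L\^e, Rough stochastic differential equations. arXiv:2106.10340.
\bibitem{HL} M. Hairer, X.-M. Li, Averaging dynamics driven by fractional Brownian motion. {\em Annals of Probability}, 48:1826--1860, 2020.
\bibitem{HMSX} J. He, W. Mao, X. Sun, Y. Xie, Numerical approximation of slow-fast SDEs driven by fractional Brownian motion and standard Brownian motion. arXiv:2612.16074, 2026.
\bibitem{Kh} R. Khasminskii, On an averaging principle for It\^o stochastic differential equations. {\em Kybernetika}, 4:260--279, 1968.
\bibitem{LGQ} H. Li, H. Gao, S. Qu, Averaging principle for slow-fast SPDEs driven by mixed noises. {\em Journal of Differential Equations}, 430:113209, 2025.
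\bibitem{LLPX} M. Li, Y. Li, B. Pei, Y. Xu, Averaging principle for semilinear slow-fast rough partial differential equations. {\em Stochastic Processes and their Applications}, 188:104683, 2025.
\bibitem{LLPX2} M. Li, Y. Li, B. Pei, Y. Xu, Averaging principle for slow-fast systems of rough stochastic differential equations. arXiv:2612.11088, 2026.
\bibitem{LPSY} X.-M. Li, C. Piernot, S. Sobczak, K. Ying, Fluctuations from a random fractional averaging limit. arXiv:2512.08621, 2025.
\bibitem{LS1} X.-M. Li, J. Sieber, Slow-fast systems with fractional environment and dynamics. {\em Annals of Applied Probability}, 32, 2022. arXiv:2012.01910.
\bibitem{LS2} X.-M. Li, J. Sieber, Mild stochastic sewing lemma, SPDE in random environment, and fractional averaging. {\em Stochastics and Dynamics}, 22, 2022. arXiv:2108.05573.
\bibitem{Lu} A. Lunardi, {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
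\bibitem{Mc} D. L. McLeish, A maximal inequality and dependent strong laws. {\em Annals of Probability}, 3:829--839, 1975.
\bibitem{MS} Y. Mishura, G. Shevchenko, Mixed stochastic differential equations with long-range dependence: Existence, uniqueness and convergence of solutions. {\em Computers \& Mathematics with Applications}, 64:3217--3227, 2012.
\bibitem{NR} D. Nualart, A. R\u{a}\c{s}canu, Differential equations driven by fractional Brownian motion. {\em Collectanea Mathematica}, 53:55--81, 2002.
\bibitem{PIX} B. Pei, Y. Inahama, Y. Xu, Pathwise unique solutions and stochastic averaging for mixed stochastic partial differential equations driven by fractional Brownian motion and Brownian motion. arXiv preprint, April 2020.
\bibitem{Xu} W. Xu, Averaging principle and uniform large deviations for time-dependent slow-fast systems via Young-rough integration. arXiv:2611.16762, 2026.
\bibitem{YX} X. Yang, Y. Xu, Central limit theorem for slow-fast system under mixed fractional Brownian motion. arXiv:2604.25336, 2026.
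\bibitem{Young} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration. {\em Acta Mathematica}, 67:251--282, 1936.
\bibitem{Za} M. Z\"ahle, Integration with respect to fractal functions and stochastic calculus. I. {\em Probability Theory and Related Fields}, 111:333--374, 1998.
\end{thebibliography}
\end{document}
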